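\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{NB}{Note}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\is}{\operatorname{is}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\NE}{\operatorname{NE}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The limit shape of a random permutation with no long increasing subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the macroscopic shape of a uniformly random permutation of length $n$ with no increasing subsequence longer than $k$, when $k/\sqrt n \to \alpha$. For $0 < \alpha < 2$ this is the lower-tail large deviation regime of Ulam's problem. We prove that the permutation converges to a deterministic permuton, and we compute its density. The density vanishes near two opposite corners of the square, equals the constant $(1/\alpha + \alpha/4)^2$ near the other two, and is an elementary function of an explicitly determined angle in between.

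The proof glues the RSK shapes of the entries southwest and northeast of a given point into a single dominant weight of $GL_k$, whose distribution we find exactly. The same weight gives the limiting lengths of the longest increasing subsequences southwest and northeast of any point outside the two regions of maximal density.
\end{abstract}

\section{Introduction}\label{sec:intro}

The longest increasing subsequence of a uniformly random permutation of length $n$ has length about $2\sqrt n$ \cite{LS, VK}, and the diagram of such a permutation fills the square evenly. A uniformly random permutation avoiding $12\cdots(k+1)$, for fixed $k$, looks entirely different: its diagram collapses onto the antidiagonal, with fluctuations that were described by Hoffman, Rizzolo and Slivken \cite{HRS}. The passage from one picture to the other takes place when $k \sim \alpha\sqrt n$ with $0 < \alpha < 2$. In this range the \emph{number} of permutations is known to exponential order, as is their typical RSK shape \cite{LS, Sep, DZ, Joh}, and Basu, Ganguly and Sly \cite{BGS} showed, for last passage percolation models, that longest paths delocalize under such conditioning. These results do not say where the entries of the permutation lie. Romik \cite{Romik} answered that question for permutations whose RSK shape is a square, and Erickson \cite{Erickson} found the distribution of single entries when the shape is a hook, has two rows or is a rectangle. For permutations conditioned only on having no long increasing subsequence there is an exact sampling algorithm \cite{CC}, but to our knowledge a limit shape had not been found, or shown to exist, for any $\alpha \in (0, 2)$.

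In this paper we find the limit shape for every such $\alpha$, in the language of permutons (see \cite{BFW} for a survey). Its density is
\[
\left(\frac1\alpha + \frac\alpha4\right)^2 \left(\frac{\varphi}{\pi} + \frac{\sin^2\varphi}{\pi(\pi - \varphi)}\right),
\]
where $\varphi = \varphi(s, t) \in [0, \pi]$ is an explicit angle that equals $0$ near the southwest and northeast corners and $\pi$ near the other two. The same measure is the limit of $n$ independent uniform points in the square conditioned to contain no increasing chain of more than $k$ points, because the relative order of such points is independent of their sorted coordinates.

Our starting point is an idea that Lewis \cite{Lewis}, extending work of Ouchterlony \cite{Ouch}, used to count pattern-avoiding alternating permutations. When tableaux are confined to $k$ columns, a box in one column may be traded for a box in each of the other columns, and so one tableau may be rotated and joined to another inside a rectangle. Lewis applies this to the two tableaux of a whole permutation. We apply it to the tableaux of two \emph{pieces} of the permutation, those southwest and northeast of an arbitrary point. The glued object records how many entries lie in each piece, and its distribution is a product of two tensor product multiplicities. We analyze this distribution with a Macdonald difference operator, in the manner of Borodin and Corwin \cite{BC} and of Bufetov and Gorin \cite{BG}, which reduces it to the unitary matrix model of Gross and Witten \cite{GW}. A Poissonized relative of the distribution occurs in work of Adler, Ferrari and van Moerbeke \cite{AFM} on nonintersecting walks, and our final formulas resemble those for limit shapes of the five-vertex model \cite{GKW}; we do not use either of these works.

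In Section \ref{sec:defs} we fix notation. In Section \ref{sec:glue} we give the gluing bijection and deduce an exact formula, valid for all $n$ and $k$. In Section \ref{sec:main} we state and prove the limit theorem for $0 < \alpha < 2$. In Section \ref{sec:height} we apply it to increasing subsequences on either side of a given point. In Section \ref{sec:extreme} we complete the picture with the easy cases $\alpha = 0$ and $\alpha \geq 2$.

\section{Definitions}\label{sec:defs}

For a word $w$ with distinct letters, let $\is(w)$ be the length of its longest increasing subsequence. We write $S_n(12\cdots(k+1))$ for the set of permutations $w = w_1 \cdots w_n$ with $\is(w) \leq k$, and $u_k(n)$ for its size. For $0 \leq i, j \leq n$, let $\SW(i, j)$ be the subword of letters $w_r$ with $r \leq i$ and $w_r \leq j$, and let $\NE(i, j)$ be the subword of those with $r > i$ and $w_r > j$. The length of $\SW(i, j)$ is denoted $N(i, j)$. We write $x^+ = \max(x, 0)$.

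A \emph{permuton} is a probability measure on $[0, 1]^2$ with uniform marginals. The permuton $\Pi_w$ of $w$ has density $n$ on each square $[\frac{r-1}{n}, \frac rn] \times [\frac{w_r - 1}{n}, \frac{w_r}{n}]$. Distribution functions of permutons are $1$-Lipschitz in each variable. Consequently, if $w$ is random and $N(\lfloor sn\rfloor, \lfloor tn\rfloor)/n$ converges in probability to a constant $C(s, t)$ for all $0 < s, t < 1$, then $C$ is the distribution function of a permuton, and $\Pi_w$ converges to this permuton in probability in the weak topology.

We denote the conjugate of a partition $\lambda$ by $\lambda'$ and the number of standard Young tableaux of shape $\lambda$ by $f^\lambda$. The \emph{RSK correspondence} is a bijection from permutations to pairs $(P, Q)$ of standard Young tableaux of the same shape, which we call $\sh(w)$. We need three of its properties \cite[Chapter 7]{EC2}: the tableau $Q$ is equivalent to the chain of shapes of the prefixes of $w$; the first part of $\sh(w)$ is $\is(w)$; and the reverse-complement of $w$ has the same shape as $w$. We also need the estimate
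\begin{equation}\label{eq:lower}
u_k(n) \geq k^{2n}\binom{n + k^2 - 1}{n}^{-1} \geq k^{2n}\, 2^{-n - k^2}.
\end{equation}
To see it, let $d_\lambda$ count semistandard tableaux of shape $\lambda$ with entries at most $k$. Summing over partitions of $n$ with at most $k$ rows, RSK gives $\sum f^\lambda d_\lambda = k^n$, $\sum (f^\lambda)^2 = u_k(n)$ and $\sum d_\lambda^2 = \binom{n + k^2 - 1}{n}$. Now apply the Cauchy--Schwarz inequality.

A \emph{weight} is a weakly decreasing sequence $\nu = (\nu_1, \ldots, \nu_k)$ of integers. Put $h_c = \nu_c + k - c$ and
\[
\chi_\nu(x_1, \ldots, x_k) = \det(x_l^{h_c})\big/\det(x_l^{k - c}).
\]
Evaluated at the eigenvalues of a unitary matrix, the $\chi_\nu$ are the irreducible characters of $U(k)$, so they are orthonormal for the inner product $\langle F, G\rangle = \int F\overline{G}$ given by Haar measure. An \emph{up step} (respectively, \emph{down step}) changes one weight into another by adding $1$ to (respectively, subtracting $1$ from) one coordinate. Put $p = \sum x_l$ and $\bar p = \sum x_l^{-1}$. By the Pieri rule, $p\chi_\nu$ is the sum of the characters reached from $\nu$ by an up step, and $\bar p\chi_\nu$ is the sum of those reached by a down step.

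\section{Gluing two shapes}\label{sec:glue}

Suppose that $\lambda$ and $\mu$ are partitions with $\lambda_1 + \mu_1 \leq k$. Define the weight $[\lambda, \mu]$ by
\[
[\lambda, \mu]_c = \lambda'_c - \mu'_{k + 1 - c} \qquad (1 \leq c \leq k).
\]
Its positive coordinates are the column lengths of $\lambda$, and its negative coordinates give the column lengths of $\mu$ in reverse order. Every weight comes from exactly one such pair. An up step either adds a box to $\lambda$ or removes a box from $\mu$, and every such change that respects $\lambda_1 + \mu_1 \leq k$ is an up step.

If $\is(w) \leq k$ then $\is(\SW(i, j)) + \is(\NE(i, j)) \leq k$, so we may define
\[
\nu(i, j) = [\sh(\SW(i, j)), \sh(\NE(i, j))].
\]

\begin{prop}\label{prop:bij}
Fix $0 \leq j \leq n$. There is a bijection between $S_n(12\cdots(k+1))$ and the walks from the zero weight to itself that consist of $n - j$ down steps, then $n$ up steps, then $j$ down steps. After $i$ of the up steps, the walk is at $\nu(i, j)$.
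\end{prop}

\begin{proof}
Call a letter \emph{low} if it is at most $j$ and \emph{high} otherwise. An arbitrary permutation $w$ is determined by the positions of its low letters, its subword of low letters and its subword of high letters. Apply RSK to the low subword to get $(P, Q)$, and to the reverse-complement of the high subword to get $(\widetilde P, \widetilde Q)$. Put $\lambda^i = \sh(\SW(i, j))$ and $\mu^i = \sh(\NE(i, j))$. As $i$ increases by $1$, either $\lambda^i$ gains a box or $\mu^i$ loses one, according as the new letter is low or high. The sequence $(\lambda^i, \mu^i)_{0 \leq i \leq n}$ therefore carries exactly the same information as $Q$, $\widetilde Q$ and the positions of the low letters. Thus permutations are in bijection with triples consisting of a sequence of this kind with $\lambda^0 = \mu^n = \emptyset$ and $|\lambda^n| = j$, a standard tableau $P$ of shape $\lambda^n$, and a standard tableau $\widetilde P$ of shape $\mu^0$.

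In an increasing subsequence, all low letters precede all high letters. Hence $\is(w) = \max_i (\lambda^i_1 + \mu^i_1)$, and $\is(w) \leq k$ if and only if every $[\lambda^i, \mu^i]$ is defined. In this case these weights form a walk of $n$ up steps from $[\emptyset, \mu^0]$ to $[\lambda^n, \emptyset]$. Building $\mu^0$ in the order given by $\widetilde P$ is the same as choosing $n - j$ down steps from $0$ to $[\emptyset, \mu^0]$. Dismantling $\lambda^n$ according to $P$ is the same as choosing $j$ down steps from $[\lambda^n, \emptyset]$ to $0$. Conversely, in any walk as in the statement, the weight before the up steps has no positive coordinate, and the weight after them has no negative coordinate and has sum $j$. So every such walk arises exactly once.
\end{proof}

For example, if $w = 35142$ and $k = j = 2$ then the weights $\nu(0, 2), \ldots, \nu(5, 2)$ are
\[
(-1, -2), \quad (0, -2), \quad (0, -1), \quad (1, -1), \quad (1, 0), \quad (1, 1).
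\]

\begin{NB}
Add to each coordinate the number of down steps taken so far, and read the results as column lengths. A down step then adds a box to every column but one, and the walk becomes a semistandard filling of a rectangle with $n$ rows and $k$ columns. This is the form in which the idea appears in \cite{Lewis}. Walks on weights go back to Stembridge \cite{Stem}, and the splitting of a weight into two partitions is also used in the growth diagrams of Pfannerer, Rubey and Westbury \cite{PRW}.
\end{NB}

\begin{cor}\label{cor:law}
Put $F = p^{\,i}\,\bar p^{\,n - j}$ and $G = p^{\,j}\,\bar p^{\,n - i}$. The number of $w \in S_n(12\cdots(k+1))$ with $\nu(i, j) = \nu$ is $\langle F, \chi_\nu\rangle\langle G, \chi_\nu\rangle$.
\end{cor}

\begin{proof}
Cut the walk after its $i$th up step and reverse the second part. By the Pieri rule, the two parts can be chosen in $\langle F, \chi_\nu\rangle$ and $\langle G, \chi_\nu\rangle$ ways.
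\end{proof}

On $U(k)$ we have $F\overline{G} = |p|^{2n}$, so summing over $\nu$ recovers the identity $u_k(n) = \int |p|^{2n}$ of Rains \cite{Rains}. The use of the refinement is that $\nu = \nu(i, j)$ determines $N(i, j)$:
\begin{equation}\label{eq:max}
N(i, j) = \sum_c \nu_c^+ = \max_{0 \leq y \leq k}\ \sum_c \left((h_c - y)^+ - (k - c - y)^+\right).
\end{equation}
Indeed, the $c$th summand on the right is at most $\nu_c^+$, and equality holds for all $c$ when $k - y$ is the number of positive coordinates of $\nu$.

\section{The range $0 < \alpha < 2$}\label{sec:main}

Throughout this section and the next, $k = k(n)$ satisfies $k/\sqrt n \to \alpha \in (0, 2)$, and $w$ is uniformly random in $S_n(12\cdots(k+1))$. Put
\[
\tau = \alpha^{-2}, \qquad g = \tau + \tfrac14, \qquad \gamma = 2g > 1.
\]
For $0 < s, t < 1$, define functions of a complex variable $\omega$ by
\begin{align*}
z &= \frac{\omega(\omega + \gamma)}{\gamma(\omega + 1)} = \frac1\gamma\left(\omega + \gamma - 1 - \frac{\gamma - 1}{\omega + 1}\right),\\
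\Phi &= 1 + gsz + \frac{gt}{z} + \frac{\gamma - 1}{2(\omega + 1)} - \frac{\gamma(\gamma - 1)}{2(\omega + \gamma)},\\
\Theta &= \log\omega + gsz - \frac{gt}{z} + \frac{\gamma - 1}{2(\omega + 1)} + \frac{\gamma(\gamma - 1)}{2(\omega + \gamma)}.
\end{align*}
Differentiation shows that $d\Theta = \Phi\, dz/z$. The function $z$ maps the upper half-plane to itself and has positive derivative on the real line. On the closed upper half-plane we take all arguments in $[0, \pi]$.

\begin{thm}\label{thm:main}
The permuton $\Pi_w$ converges in probability to a deterministic permuton $\Pi_\alpha$ with density
\begin{equation}\label{eq:density}
\alpha^2 g^2\left(\frac{\varphi}{\pi} + \frac{\sin^2\varphi}{\pi(\pi - \varphi)}\right),
\end{equation}
where the bracket is read as $1$ when $\varphi = \pi$. The angle $\varphi = \varphi(s, t)$ is determined as follows. Each point $(s, t)$ of the open square is of exactly one of three kinds.
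\begin{description}
\item[Empty points.] Either $(s, t)$ or $(1 - s, 1 - t)$ lies in the set
\[
\left\{(x, y) : x(\omega + \gamma)^2 + y\gamma^2(1 + 1/\omega)^2 \leq (\gamma - 1)^2 \text{ for some } \omega > 0\right\}.
\]
Here $\varphi = 0$.
\item[Saturated points.] The derivative $\Phi'$ has a zero in $(-\infty, -\gamma) \cup (-1, 0)$. Here $\varphi = \pi$.
\item[Liquid points.] There is an $\omega$ with $\Im\omega > 0$ such that
\begin{equation}\label{eq:liquid}
\Im\Phi(\omega) = 0 \quad\text{and}\quad \Im\Theta(\omega) + (\pi - \arg z(\omega))\Re\Phi(\omega) = \pi.
\end{equation}
Here $\omega$ is unique and $\varphi = \arg z(\omega)$.
\end{description}
\end{thm}

For given $\omega$, the equations \eqref{eq:liquid} are linear in $s$ and $t$, with determinant $2g^2\sin\varphi\,(\sin\varphi + (\pi - \varphi)\cos\varphi) > 0$. So they parametrize the liquid points explicitly.

All three kinds occur. Points near $(0, 0)$ are empty. Points near $(0, 1)$ are saturated, since for $(s, t) = (0, 1)$ the derivative $\Phi'$ is negative at large negative $\omega$, whereas for $s > 0$ it tends to $s/2$. The corners $(1, 1)$ and $(1, 0)$ are symmetric to these. The center is liquid, with $\omega = -1 + \sqrt{1 - \gamma}$ and $\varphi = 2\arcsin\gamma^{-1/2}$. When $\alpha = 1$, for example, the density is $25/16$ at saturated points and about $0.95$ at the center.

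The proof has three parts. We first study the measure $|p|^{2n}$ on $U(k)$, then use it to find the limit of $\nu(i, j)$, and finally return to the permutation by way of \eqref{eq:max}.

\subsection{A measure on the unitary group}

For a probability measure $\sigma$ on the unit circle, put
\[
m(\sigma) = \int x\, d\sigma(x), \qquad I(\sigma) = -\iint\log|x - y|\, d\sigma(x)\, d\sigma(y).
\]
Let $\sigma_U$ be the empirical measure of the eigenvalues of $U \in U(k)$, so that $p = k\,m(\sigma_U)$. We quote two results.

\begin{thm}[\cite{H-P}]\label{thm:LDP}
Under Haar measure, $\sigma_U$ satisfies the large deviation principle with speed $k^2$ and good rate function $I$.
\end{thm}

\begin{thm}[\cite{GW}; see \cite{Joh, H-P}]\label{thm:GW}
For $\gamma > 1$, the functional $\gamma\Re m(\sigma) - I(\sigma)$ has a unique maximizer $\sigma_*$. It is supported on the arc $A = \{e^{i\theta} : \gamma\sin^2(\theta/2) \leq 1\}$, where for $|\theta| < \pi$ its density with respect to $d\theta$ is
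\[
\frac\gamma\pi\cos(\theta/2)\sqrt{\gamma^{-1} - \sin^2(\theta/2)}.
\]
\end{thm}

The variable $\sin(\theta/2)$ has a semicircle law under $\sigma_*$, and so $m_* := m(\sigma_*) = 1 - 1/(2\gamma) = \tau/g$. Let $\mathbb{Q}_{n, k}$ be the probability measure on $U(k)$ with density $|p|^{2n}/u_k(n)$.

\begin{lemma}\label{lem:tilt}
Under $\mathbb{Q}_{n, k}$, the distance from $\sigma_U$ to the set of rotations of $\sigma_*$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
The density is proportional to $\exp(2n\log|m(\sigma_U)|)$. We have $n/k^2 \to \tau$, and $\log|m|$ is a continuous map from a compact space to $[-\infty, 0]$. By Theorem \ref{thm:LDP} and Varadhan's lemma, $\sigma_U$ concentrates near the maximizers of $J(\sigma) = 2\tau\log|m(\sigma)| - I(\sigma)$. To find them, rotate $\sigma$ so that $m(\sigma) > 0$. Since the logarithm is concave and $2\tau/m_* = \gamma$,
\[
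J(\sigma) \leq 2\tau\log m_* + \gamma(m(\sigma) - m_*) - I(\sigma) \leq J(\sigma_*).
\]
By Theorem \ref{thm:GW}, the second inequality is strict unless $\sigma = \sigma_*$.
\end{proof}

Define
\begin{equation}\label{eq:K}
K(\omega) = 1 + \frac{\gamma}{2\omega} + \frac{\gamma - 1}{2(\omega + 1)}, \qquad\text{so that}\qquad \Phi = K + gsz - \frac{g(1 - t)}{z}.
\end{equation}

\begin{lemma}\label{lem:cauchy}
The function $z$ maps $\{|\omega| > \sqrt\gamma\} \cup \{\infty\}$ conformally onto the complement of $A$ in the Riemann sphere, and on this domain $\int z/(z - x)\, d\sigma_*(x) = K(\omega)$.
\end{lemma}

\begin{proof}
The two preimages $\omega$ and $\hat\omega$ of a point $z$ are the roots of $\omega^2 + \gamma(1 - z)\omega - \gamma z$. They satisfy $\hat\omega = -(\omega + \gamma)/(\omega + 1)$, and this involution exchanges the inside and outside of the circle $|\omega| = \sqrt\gamma$. On that circle $|z| = 1$. For $z = e^{i\theta}$ the roots are
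\[
e^{i\theta/2}\left(i\gamma\sin(\theta/2) \pm \sqrt{\gamma - \gamma^2\sin^2(\theta/2)}\right),
\]
which lie on the circle exactly when $z \in A$. This proves the first assertion.

From $\omega\hat\omega = -\gamma z$, $\omega + \hat\omega = \gamma(z - 1)$ and $(\omega + 1)(\hat\omega + 1) = 1 - \gamma$ we get
\begin{equation}\label{eq:Ksym}
K(\omega) - K(\hat\omega) = \tfrac12(\omega - \hat\omega)(1 + 1/z), \qquad K(\omega) + K(\hat\omega) = 1 - gz + g/z.
\end{equation}
As $z$ approaches $A$ from outside the unit circle, $\omega$ tends to the root with the plus sign, as one sees at $z = 1$. So the first identity shows that the jump of $K$ across $A$, outside minus inside, is $2\pi$ times the density of $\sigma_*$. The integral in the statement has the same jump. Both functions are bounded and holomorphic off $A$ and equal $1$ at infinity, so they coincide by Liouville's theorem.
\end{proof}

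\subsection{The limit of the glued weight}

Fix $0 < s, t < 1$. The rational function $\Phi$ has degree four. Its poles are $\infty$, $-\gamma$, $-1$ and $0$, with principal parts
\[
\frac{s\omega}{2}, \qquad -\frac{\gamma(\gamma - 1)(1 - t)}{2(\omega + \gamma)}, \qquad \frac{(\gamma - 1)(1 - s)}{2(\omega + 1)}, \qquad \frac{\gamma t}{2\omega}.
\]
These give the following behavior on the real line.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
interval & $(-\infty, -\gamma)$ & $(-\gamma, -1)$ & $(-1, 0)$ & $(0, \infty)$\\
\hline
limits of $\Phi$ & $-\infty, +\infty$ & $-\infty, -\infty$ & $+\infty, -\infty$ & $+\infty, +\infty$\\
\hline
$\arg z$ & $\pi$ & $0$ & $\pi$ & $0$\\
\hline
\end{tabular}
\end{center}
For real $\eta$, the equation $\Phi = \eta$ thus has an odd number of roots, counted with multiplicity, in the first and third intervals, and an even number in the second and fourth. Discard one root from the first interval and one from the third. The two roots that remain are either nonreal and conjugate, or else lie in a single interval. Let $\omega_\eta$ be a remaining root with $\Im\omega_\eta \geq 0$. If it is real it need not be unique, but the interval containing it is. Define
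\[
\rho(\eta) = \frac1\pi\arg z(\omega_\eta) \in [0, 1].
\]
For large positive $\eta$ we have $\omega_\eta \in (0, \infty)$, and for large negative $\eta$ we have $\omega_\eta \in (-\gamma, -1)$. So $\rho$ has compact support.

\begin{lemma}\label{lem:integral}
The function $\rho$ is continuous. If $\psi$ is entire and real on the real line, then
\begin{equation}\label{eq:integral}
\int_\eta^\infty \psi'(\xi)\rho(\xi)\, d\xi = \frac1\pi\Im\int_{\omega = 1}^{\omega_\eta}\bigl(\psi(\Phi) - \psi(\eta)\bigr)\frac{dz}{z},
\end{equation}
where the path of integration runs through the upper half-plane.
\end{lemma}

\begin{proof}
The form on the right is holomorphic away from the poles of $\Phi$ and real on each of the four intervals. Hence the right side does not depend on the path or on the choice of $\omega_\eta$. If $\eta_r \to \eta$, the roots of $\Phi = \eta_r$ stay away from the poles. Along a subsequence the discarded roots and the remaining roots all converge, and so $\omega_{\eta_r}$ tends to an allowed choice of $\omega_\eta$. Thus $\rho$ and the right side are continuous in $\eta$.

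Away from the finitely many critical values of $\Phi$, we may choose $\omega_\eta$ to be locally analytic in $\eta$. The integrand vanishes at $\omega_\eta$, so the derivative of the right side is $-\psi'(\eta)\rho(\eta)$. The left side has the same derivative, and both sides vanish for large $\eta$.
\end{proof}

In particular, the functions $M(\eta) = \int_\eta^\infty\rho$ and $W(\eta) = \int(\xi - \eta)^+\rho(\xi)\, d\xi$ are given by
\begin{align}
M(\eta) &= \frac1\pi\Im\int_1^{\omega_\eta}(\Phi - \eta)\frac{dz}{z} = \frac1\pi\Im\Theta(\omega_\eta) - \eta\rho(\eta),\label{eq:M}\\
W(\eta) &= \frac1\pi\Im\int_1^{\omega_\eta}\frac{(\Phi - \eta)^2}{2}\,\frac{dz}{z}.\label{eq:W}
\end{align}
When $\omega_\eta$ is real, only $\log\omega$ contributes to $\Im\Theta$, and so
\begin{equation}\label{eq:frozen}
M(\eta) = \begin{cases} 0 & \text{if } \omega_\eta \in (0, \infty),\\ 1 & \text{if } \omega_\eta \in (-\gamma, -1),\\ 1 - \eta & \text{if } \omega_\eta \in (-\infty, -\gamma) \cup (-1, 0).\end{cases}
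\end{equation}
The second case shows that $\rho$ is a probability density.

\begin{prop}\label{prop:limit}
Let $i = \lfloor sn\rfloor$, $j = \lfloor tn\rfloor$ and $\nu = \nu(i, j)$. The random measure $\frac1k\sum_c\delta_{h_c/k}$ converges weakly in probability to $\rho(\eta)\, d\eta$. Integrals of continuous functions of at most linear growth also converge in probability.
\end{prop}

\begin{proof}
Fix a real number $v \neq 0$, and put $q = e^{v/k}$ and $Z = \frac1k\sum_c q^{h_c}$. It suffices to show that $Z$ converges in probability to $\int e^{v\eta}\rho(\eta)\, d\eta$. For then every subsequence has a further subsequence along which this convergence holds almost surely for all rational $v$, and the continuity theorem for moment generating functions applies.

Consider the operator
\[
(Df)(x) = \frac1k\sum_{r = 1}^k\ \prod_{l \neq r}\frac{qx_r - x_l}{x_r - x_l}\ f(x_1, \ldots, qx_r, \ldots, x_k).
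\]
It multiplies $f$ by the Vandermonde determinant, averages the $k$ substitutions $x_r \mapsto qx_r$, and divides by the Vandermonde determinant again. Hence $D\chi_\nu = (\frac1k\sum_c q^{h_c})\chi_\nu$. With $F$ and $G$ as in Corollary \ref{cor:law}, it follows that
\begin{equation}\label{eq:moments}
\mathbb{E}Z = \frac{\langle DF, G\rangle}{u_k(n)} = \frac{\langle F, DG\rangle}{u_k(n)}, \qquad \mathbb{E}Z^2 = \frac{\langle DF, DG\rangle}{u_k(n)}.
\end{equation}
By the residue theorem, when all $x_l$ lie on the unit circle we have
\begin{multline}\label{eq:contour}
DF = \frac{1}{k(q - 1)}\cdot\frac{1}{2\pi\sqrt{-1}}\oint\ \prod_l\left(1 + \frac{(q - 1)z}{z - x_l}\right)\\
\times\bigl(p + (q - 1)z\bigr)^i\left(\bar p + \frac{q^{-1} - 1}{z}\right)^{n - j}\frac{dz}{z},
\end{multline}
the contour being the boundary of the annulus $\frac12 < |z| < 2$. The same formula with $i$ and $j$ exchanged gives $DG$. On this contour, the product over $l$ equals $\exp\left(v\int z/(z - x)\, d\sigma_U(x) + O(1/k)\right)$ uniformly in $U$, and in particular it is bounded.

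Fix a small $\varepsilon \in (0, m_*)$, and split the integrals in \eqref{eq:moments} according as $|p| < \varepsilon k$ or not. Where $|p| < \varepsilon k$, formula \eqref{eq:contour} shows that $F$ and $DF$ are $O((2\varepsilon k)^{i + n - j})$, and that $G$ and $DG$ are $O((2\varepsilon k)^{j + n - i})$. By \eqref{eq:lower}, this region contributes $O((8\varepsilon^2)^n 2^{k^2})$ to each quotient in \eqref{eq:moments}. That tends to $0$ once $\varepsilon$ is small enough.

Where $|p| \geq \varepsilon k$, we have $(q - 1)/p = O(k^{-2})$. Since $i/k^2 \to s\tau$ and $(n - j)/k^2 \to (1 - t)\tau$, formula \eqref{eq:contour} gives $DF/F = \Lambda_{s, t}(\sigma_U) + o(1)$ uniformly, where
\[
\Lambda_{s, t}(\sigma) = \frac{1}{2\pi\sqrt{-1}\,v}\oint\exp\left[v\left(\int\frac{z\, d\sigma(x)}{z - x} + \frac{s\tau z}{m(\sigma)} - \frac{(1 - t)\tau}{z\,\overline{m(\sigma)}}\right)\right]\frac{dz}{z}.
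\]
Likewise $DG/G = \Lambda_{t, s}(\sigma_U) + o(1)$. On the set $|m(\sigma)| \geq \varepsilon$, these functions of $\sigma$ are bounded and continuous. They are also invariant under rotation, as one sees by rotating $z$. Now $F\overline{G}/u_k(n)$ is the density of $\mathbb{Q}_{n, k}$, so by Lemma \ref{lem:tilt} the three quotients in \eqref{eq:moments} converge to
\[
\Lambda_{s, t}(\sigma_*), \qquad \overline{\Lambda_{t, s}(\sigma_*)}, \qquad \Lambda_{s, t}(\sigma_*)\overline{\Lambda_{t, s}(\sigma_*)}.
\]
The first two limits are equal, both being $\lim\mathbb{E}Z$. So the variance of $Z$ tends to $0$, and $Z \to \Lambda_{s, t}(\sigma_*)$ in probability.

It remains to evaluate this limit. By Lemma \ref{lem:cauchy}, equation \eqref{eq:K} and $\tau/m_* = g$, the exponent in $\Lambda_{s, t}(\sigma_*)$ is $v\Phi$. The contour may be shrunk to a loop around $A$, which corresponds to the circle $|\omega| = \sqrt\gamma$ traversed counterclockwise. Using symmetry under complex conjugation, we obtain
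\[
\Lambda_{s, t}(\sigma_*) = \frac{1}{\pi v}\Im\int_{\omega = \sqrt\gamma}^{-\sqrt\gamma}e^{v\Phi}\,\frac{dz}{z},
\]
with the path in the upper half-plane. We have $\sqrt\gamma \in (0, \infty)$ and $-\sqrt\gamma \in (-\gamma, -1)$, and $\arg z = 0$ on both intervals. So this is the right side of \eqref{eq:integral} for $\psi(\xi) = e^{v\xi}/v$ and $\eta$ large and negative. It therefore equals $\int e^{v\eta}\rho(\eta)\, d\eta$.
\end{proof}

\subsection{The permuton and its density}

We now prove Theorem \ref{thm:main} in three steps.

\begin{prop}\label{prop:cdf}
The permuton $\Pi_w$ converges in probability to a permuton $\Pi_\alpha$ with a density that is at most $\alpha^2g^2$. For each $(s, t)$ the equation
\begin{equation}\label{eq:eta}
M(\eta) = 1 - \eta
\end{equation}
has a solution, and for every solution $\eta$ the distribution function of $\Pi_\alpha$ is
\begin{equation}\label{eq:cdf}
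C(s, t) = \alpha^2\left(W(\eta) - \tfrac12(1 - \eta)^2\right).
\end{equation}
\end{prop}

\begin{proof}
Put $V(\eta) = W(\eta) - \frac12(1 - \eta)^2$. Divide \eqref{eq:max} by $k^2$ and set $y = \eta k$. By Proposition \ref{prop:limit}, the sum converges in probability to $V(\eta)$ for each $\eta \in [0, 1]$. The convergence is uniform in $\eta$ because the functions involved are uniformly Lipschitz. Hence $N(i, j)/n \to \alpha^2\max_{[0, 1]}V$, which proves that $\Pi_w$ converges.

We have $V' = 1 - \eta - M$ and $V'' = \rho - 1 \leq 0$, while $V'(0) \geq 0 \geq V'(1)$. So \eqref{eq:eta} has a solution. All solutions lie in $[0, 1]$ because $0 \leq M \leq 1$, and all of them maximize $V$.

Finally, deleting the entry in position $i$ is injective on permutations with $w_i = j$, so the probability that $w_i = j$ is at most $u_k(n - 1)/u_k(n)$. The ratio $u_k(n)/u_k(n - 1)$ is the mean of $|p|^2$ under $\mathbb{Q}_{n - 1, k}$, which is asymptotic to $k^2m_*^2$ by Lemma \ref{lem:tilt}. Thus the expectation of $\Pi_w$ has density at most $\tau/m_*^2 + o(1) = \alpha^2g^2 + o(1)$, and the bound passes to the limit.
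\end{proof}

Let $\eta_*$ be a solution of \eqref{eq:eta} and \emph{define} $\varphi(s, t) = \pi\rho(\eta_*)$. If the solution is not unique then the solutions form an interval on which $\rho = 1$, so $\varphi$ is well defined.

\begin{prop}
The point $(s, t)$ is empty, saturated or liquid in the sense of Theorem \ref{thm:main} if and only if $\varphi = 0$, $\varphi = \pi$ or $0 < \varphi < \pi$, respectively. In the last case, $\omega_{\eta_*}$ is the only solution of \eqref{eq:liquid}.
\end{prop}

\begin{proof}
By \eqref{eq:frozen}, we have $\varphi = 0$ exactly when $\Phi = 1$ has a root in $(0, \infty)$ or $\Phi = 0$ has a root in $(-\gamma, -1)$. The identity
\[
\Phi - 1 = \frac{\omega}{2(\omega + 1)(\omega + \gamma)}\left(s(\omega + \gamma)^2 + t\gamma^2(1 + 1/\omega)^2 - (\gamma - 1)^2\right)
\]
turns the first alternative into the stated inequality for $(s, t)$. By \eqref{eq:K} and \eqref{eq:Ksym} we have $\Phi_{s, t}(\omega) + \Phi_{1 - s, 1 - t}(\hat\omega) = 1$, and $\omega \mapsto \hat\omega$ exchanges $(0, \infty)$ with $(-\gamma, -1)$. So the second alternative is the same inequality for $(1 - s, 1 - t)$.

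Again by \eqref{eq:frozen}, we have $\varphi = \pi$ exactly when some equation $\Phi = \eta$ has three roots, counted with multiplicity, in $(-\infty, -\gamma)$ or in $(-1, 0)$. By Rolle's theorem and the parity of the number of roots, this happens exactly when $\Phi'$ vanishes in one of those intervals.

For $\Im\omega > 0$, the first equation in \eqref{eq:liquid} says that $\omega = \omega_\eta$ for the real number $\eta = \Phi(\omega)$. By \eqref{eq:M}, the second then says that $\eta$ solves \eqref{eq:eta}. Since $0 < \rho(\eta) < 1$, this solution is unique, and hence so is $\omega$. Conversely, if $0 < \varphi < \pi$ then $\omega_{\eta_*}$ is not real and so satisfies \eqref{eq:liquid}.
\end{proof}

\begin{prop}
Almost every point $(s, t)$ has a neighborhood on which $C$ is smooth, and at such a point $\partial_s\partial_tC$ is given by \eqref{eq:density}.
\end{prop}

\begin{proof}
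Call $(\eta, s, t)$ \emph{regular} if the four roots of $\Phi = \eta$ are simple. Near a regular triple, $\omega_\eta$ may be chosen to be analytic in all three variables. We may then differentiate \eqref{eq:M} and \eqref{eq:W}, and no boundary terms appear because $\Phi - \eta$ vanishes at $\omega_\eta$. Using $\partial_s\Phi = gz$ and $\partial_t\Phi = g/z$, and writing $z = z(\omega_\eta)$, we find
\begin{equation}\label{eq:derivs}
\partial_sM = \frac{g\Im z}{\pi}, \qquad \partial_tM = \frac{g\Im z}{\pi|z|^2}, \qquad \partial_s\partial_tW = g^2\rho.
\end{equation}

Suppose first that $(s, t)$ is liquid. Then $(\eta_*, s, t)$ is regular and $V''(\eta_*) < 0$. By the implicit function theorem $\eta_*$ is locally analytic in $(s, t)$, with $\partial_t\eta_* = -\partial_tM/(1 - \rho)$. Since $V'(\eta_*) = 0$, equation \eqref{eq:cdf} gives $\partial_sC = \alpha^2\partial_sW$, and then
\[
\partial_s\partial_tC = \alpha^2\left(\partial_s\partial_tW + \frac{\partial_sM\ \partial_tM}{1 - \rho}\right) = \alpha^2g^2\left(\frac\varphi\pi + \frac{\sin^2\varphi}{\pi(\pi - \varphi)}\right).
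\]

For the other points, we exclude the set of $(s, t)$ for which some real $\omega$ satisfies either $\Phi' = \Phi'' = 0$, or $\Phi' = 0$ and $\Phi \in \{0, 1\}$. For fixed $\omega$, each of these three systems is linear in $(s, t)$, and it has a unique solution because $z \neq 0$ and $z' \neq 0$. So the excluded set lies on three rational curves and has measure zero.

Let $(s, t)$ be empty and not excluded, and put $\eta = \eta_* \in \{0, 1\}$. Then $(\eta, s, t)$ is regular and $\rho(\eta) = 0$. If instead $(s, t)$ is saturated and not excluded, then $\Phi$ has a strict local extremum in $(-\infty, -\gamma)$ or $(-1, 0)$. It therefore takes some noncritical value $\eta$ three times in that interval, so that $(\eta, s, t)$ is regular and $\rho(\eta) = 1$. In both cases, if we keep $\eta$ fixed and move $(s, t)$ slightly, $\omega_\eta$ stays in the same interval. By \eqref{eq:frozen}, this fixed $\eta$ continues to solve \eqref{eq:eta}. Hence \eqref{eq:cdf} and \eqref{eq:derivs} give $\partial_s\partial_tC = \alpha^2g^2\rho(\eta)$, which is \eqref{eq:density}.
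\end{proof}

Since $\Pi_\alpha$ is absolutely continuous by Proposition \ref{prop:cdf}, its density is given almost everywhere by \eqref{eq:density}. This completes the proof of Theorem \ref{thm:main}.

\section{Increasing subsequences on either side of a point}\label{sec:height}

The number of positive coordinates of $\nu(i, j)$ is $\is(\SW(i, j))$, and the number of negative coordinates is $\is(\NE(i, j))$. So Proposition \ref{prop:limit} also describes how the allowed length $k$ is shared between the two pieces.

\begin{prop}\label{prop:height}
Suppose that $(s, t)$ is not saturated, and let $i = \lfloor sn\rfloor$ and $j = \lfloor tn\rfloor$. Then, in probability,
\[
\frac{\is(\SW(i, j))}{\sqrt n} \to \alpha(1 - \eta_*) \qquad\text{and}\qquad \frac{\is(\NE(i, j))}{\sqrt n} \to \alpha\eta_*.
\]
At a liquid point $\eta_* = \Phi(\omega)$, where $\omega$ is the solution of \eqref{eq:liquid}.
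\end{prop}

\begin{proof}
Here $\eta_*$ is the only zero of the nondecreasing function $M(\eta) + \eta - 1$. If $\eta_* < \eta < 1$ then $M(\eta) > 1 - \eta$. By Proposition \ref{prop:limit}, with probability tending to $1$ we have $h_c > \eta k \geq k - c$ for $c = \lceil(1 - \eta)k\rceil$, and so $\nu_c > 0$. Similarly, if $0 < \eta < \eta_*$ then with probability tending to $1$ we have $h_c < \eta k \leq k - c$ for $c = \lfloor(1 - \eta)k\rfloor$, and so $\nu_c < 0$. Thus $\nu$ has at least $(1 - \eta_* - o(1))k$ positive coordinates and at least $(\eta_* - o(1))k$ negative ones, out of $k$ in all.
\end{proof}

\begin{cor}
If $(s, t)$ is not saturated then, with probability tending to $1$, the permutation $w$ has an increasing subsequence of length $k - o(k)$ all of whose entries lie in $\SW(i, j)$ or $\NE(i, j)$.
\end{cor}

In other words, a nearly longest increasing subsequence passes through any prescribed liquid point. This complements the delocalization theorem of \cite{BGS}.

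\begin{NB}
At a saturated point the solutions of \eqref{eq:eta} may fill an interval. The argument above then gives only lower bounds, and we make no claim about the limits in Proposition \ref{prop:height}.
\end{NB}

\section{The cases $\alpha = 0$ and $\alpha \geq 2$}\label{sec:extreme}

The remaining cases follow from standard counting arguments. We include them so that the limit is described for all $\alpha \in [0, \infty]$.

\begin{prop}
Let $k \geq 1$ and let $w$ be uniformly random in $S_n(12\cdots(k+1))$. If $k/\sqrt n \to 0$ then $\Pi_w$ converges in probability to the uniform measure on the antidiagonal. If $\liminf k/\sqrt n \geq 2$ then it converges in probability to the uniform measure on the square.
\end{prop}

\begin{proof}
Suppose that $k/\sqrt n \to 0$. Label each entry with the length of the longest increasing subsequence that ends there. Entries with the same label decrease, so $w$ is determined by two words of length $n$ on $k$ letters: its labels in order of position and its labels in order of value. Let $a_c$ count the label $c$ in the first $i$ positions, and let $b_c$ count it among the largest $n - j$ values. Then
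\[
N(i, j) = \sum_c(a_c - b_c)^+ = \max_{T \subseteq \{1, \ldots, k\}}\ \sum_{c \in T}(a_c - b_c).
\]
For a uniformly random pair of words and fixed $T$, the last sum has mean at most $(i + j - n)^+$. By Hoeffding's inequality, at most $2^ke^{-\varepsilon^2n}k^{2n}$ permutations have $N(i, j) > (i + j - n)^+ + \varepsilon n$. This is negligible, because $u_k(n) \geq k^{2n}e^{-o(n)}$ by the first inequality in \eqref{eq:lower}. Since $N(i, j) \geq (i + j - n)^+$ always holds, the first assertion follows.

For $0 < x < 2$, the proportion of permutations with $\is(w) \leq x\sqrt n$ is $e^{-(R(x) + o(1))n}$, where $R(x) \to 0$ as $x \to 2$ \cite{DZ}. So if $\liminf k/\sqrt n \geq 2$ then $u_k(n) = n!\,e^{-o(n)}$. For an unrestricted permutation $N(i, j)$ is hypergeometric, and it differs from $ij/n$ by more than $\varepsilon n$ with probability at most $2e^{-2\varepsilon^2n}$. The second assertion follows.
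\end{proof}

\end{document}
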